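# Sharp Bounds on Sequential Coalescence with Charm Conservation and Dissociation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charmed hadrons that form inside the quark-gluon plasma can also be broken up by it. We extend sequential coalescence to reversible reactions and derive sharp bounds on the yield ratios, valid for all reaction rates and cooling histories. At fixed thermal weights, charm conservation multiplies the coalescence ratio $D_s/D^0$ by a factor between 1 and 1.45, and $\Lambda_c/D^0$ by a factor between 0.72 and 0.76. The first factor measures the $D_s$ survival probability, while the second is almost independent of the rates. Dissociation also limits the time over which the $D^0$–$D_s$ flow splitting builds up.

---

The charm quarks of a nuclear collision come from the first hard scatterings, so all charmed hadrons draw on one fixed supply. Zhao, Shi, Xu and Zhuang [1] pointed out that the order of hadron formation then matters. In their sequential coalescence model the $D_s$ appears first, then the $D^0$, and finally the baryons, which raises $D_s/D^0$ and lowers $\Lambda_c/D^0$. The model has since been coupled to Langevin transport [2] and applied to system size and event shape scans [3,4]. These calculations reproduce the ordering $v_2(D_s)<v_2(D^0)$ indicated by ALICE [5].

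In all of this work formation is irreversible. Yet each hadron is born with zero binding energy and then spends up to 3 fm/c in the plasma [3]. Reversible rate equations are standard for charmonia [6], which take too little charm to compete with one another. Resonance recombination [7] and statistical hadronization [8] respect equilibrium for open charm, but form all species together. The difficulty in combining a sequence with dissociation is that the rates are poorly known.

In this Letter we avoid this difficulty by treating all rates at once. We first establish the sequence and the coalescence weights without choosing a potential. We then impose charm conservation with detailed balance and determine the exact range of the yield ratios. Finally we relate the $D_s$ yield and flow to its survival probability. For numerical illustration we use the inputs of Ref. [1]: $m_q=0.25$ GeV for $q=u,d$, $m_s=0.35$ GeV, $m_c=1.31$ GeV and $T_c=165$ MeV.

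The sequence was found numerically for lattice potentials in Refs. [1,9]. In a nonrelativistic, spin-independent model it holds for any quark-antiquark potential $V(r,T)$ that vanishes at infinity, provided $V_{qq}=V/2$. We show this with the Hall-Post decomposition [10]. Let ${\bf r}_{1,2}$ be the positions of the light quarks relative to the charm quark, ${\bf p}_{1,2}$ the conjugate momenta, and ${\bf p}_\pm=({\bf p}_1\pm{\bf p}_2)/\sqrt2$. The kinetic energy of any singly charmed baryon is at least $(1/2m_s+1/m_c){\bf p}_+^2+{\bf p}_-^2/2m_s$. The momenta

$$
\boldsymbol\pi_1={\bf p}_1+{\bf p}_2/4,\qquad \boldsymbol\pi_2={\bf p}_2+{\bf p}_1/4,\qquad \boldsymbol\pi_3=({\bf p}_1-{\bf p}_2)/2
$$

are conjugate to ${\bf r}_1$, ${\bf r}_2$ and ${\bf r}_3={\bf r}_1-{\bf r}_2$, and $\sum_k\boldsymbol\pi_k^2=(25{\bf p}_+^2+17{\bf p}_-^2)/16$. Since $m_c<17m_s/4$, the baryon Hamiltonian obeys

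$$
H\ge\frac12\sum_{k=1}^3\left[\frac{\boldsymbol\pi_k^2}{2\mu_*}+V(r_k,T)\right],\qquad \mu_*=\frac{17m_s}{32}=0.186\ {\rm GeV}. \tag{1}
$$

A baryon can therefore bind only if a meson of reduced mass $\mu_*$ binds. The reduced masses of $D$ and $D_s$ are 0.210 and 0.276 GeV, and binding increases with reduced mass. Hence the $D_s$ binds no later than the $D$, and the $D$ no later than any singly charmed baryon.

We accordingly consider three stages, $j=1$ for $(D_s,D_s^*)$, $j=2$ for $(D,D^*)$ and $j=3$ for the baryons, which open at times $\tau_1<\tau_2\le\tau_3$. Following Ref. [1] we take the temperatures $1.2\,T_c$, $1.15\,T_c$ and $T_c$, but keep the spin partners together. Finer splittings are treated below.

Consider a charm quark with Lorentz factor $\gamma$ in the fluid rest frame. Its probability to coalesce into a meson with $g$ states is $(g/6)\int d^3p\,|\phi({\bf k})|^2f({\bf p})$. Here $f$ is the occupation number of the partner, and $\phi$ is the wave function in the relative momentum ${\bf k}$. Near threshold every short-range potential gives [11]

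$$
|\phi({\bf k})|^2\simeq\frac{k_B}{\pi^2(k^2+k_B^2)^2},\qquad k_B=\sqrt{2\mu\epsilon},
$$

where $\epsilon$ is the binding energy. At the dissociation temperature this becomes $\delta^3({\bf k})$, which is equal-velocity combination [12]. Let $M$ be the sum of the constituent masses, so that $d^3p=(M/m_c)^3d^3k$ in the rest frame of the pair. For Boltzmann partners the coalescence integral is then

$$
z(\gamma)=\frac g6\left(\frac M{m_c}\right)^3e^{-(M-m_c)\gamma/T}. \tag{2}
$$

This is also the ratio of the equilibrium densities $gM^3e^{-M\gamma/T}$ and $6m_c^3e^{-m_c\gamma/T}$ of hadrons and free quarks in the same velocity cell. Coalescence at threshold is thus the law of mass action, and we use the same law for the baryons. For thermalized charm its average is

$$
z=\frac g6\left(\frac M{m_c}\right)^2\frac{K_2(M/T)}{K_2(m_c/T)}. \tag{3}
$$

We count $g=4$ for $c\bar s$, 8 for $c\bar q$, and 20, 16 and 6 for $cqq$, $cqs$ and $css$. The three stages then have the weights $z_1=0.154$, $z_2=0.447$ and $z_3=0.247+0.116+0.025=0.388$.

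Let $n_j$ be the fraction of the charm in a fluid cell that is bound in stage $j$, and $n_c$ the free fraction. As in Ref. [1], we neglect hadrons with more than one heavy quark. Detailed balance and charm conservation give, for $\tau>\tau_j$,

$$
\dot n_j=\Gamma_j(\tau)\,[\,z_j(\tau)\,n_c-n_j\,],\qquad n_c+\sum_jn_j=1. \tag{4}
$$

The widths $\Gamma_j\ge0$ are arbitrary functions of time. The weights may also vary, because the cell cools and the hadron mass falls to $M-\epsilon$. Equation (4) does not require thermalized charm. For momentum-independent widths it holds with $z_j$ averaged over the actual free quark distribution.

We keep two assumptions of Ref. [1]: each stage is formed in a short step, and the chemistry stops after the last step. If the free fraction before a step is $r$, Eq. (4) gives during the step

$$
n_j=\frac{r\,z_j}{1+z_j}\left[1-e^{-(1+z_j)\int\Gamma_jd\tau}\right]. \tag{5}
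$$

We take the step to be complete, so that it ends with $n_j=z_jn_c$. References [1–3] instead use the rule $n_j=z_jr$, with their own values of the weights. That rule leaves $n_j/n_c=z_j/(1-z_j)$, which overshoots equilibrium and is not reached by Eq. (5) at any rate. The omitted depletion within a stage is of the same order as the depletion between stages.

To isolate the effect of the sequence, we compare with simultaneous coalescence at the same weights, where $n_j\propto z_j$:

$$
R_s=\frac{n_1/n_2}{z_1/z_2},\qquad R_\Lambda=\frac{n_3/n_2}{z_3/z_2}.
$$

The shares within a stage are fixed. These factors therefore apply directly to the coalescence parts of $D_s/D^0$ and $\Lambda_c/D^0$, including feed-down. If nothing happens between the steps, Eq. (5) gives

$$
n_j=\frac{z_j}{\prod_{i\le j}(1+z_i)},\qquad R_s=1+z_2,\qquad R_\Lambda=\frac1{1+z_3}. \tag{6}
$$

The earlier rule gives $R_s=1/(1-z_1)$ and $R_\Lambda=1-z_2$. The two results differ already at first order in the weights: each factor is controlled by the later of the two hadrons, not by the earlier one.

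The first relation in Eq. (6) holds along any Langevin trajectory, with $z_i$ evaluated from Eq. (2) on the $i$-th hypersurface. It never gives a total probability above one. For a quark of constant $\gamma$ we obtain $R_s=1+2.25\,e^{-1.32\gamma}$, a closed form for an enhancement concentrated at low momentum, like the one found numerically in Ref. [2].

We now allow arbitrary reactions between the steps. Suppose only that $z_j^-\le z_j(\tau)\le z_j^+$ for $j=1,2$. Then for all widths the final yields satisfy

$$
\frac{z_1^-}{z_2^+}\le\frac{n_1}{n_2}\le\frac{z_1^+(1+z_2^-)}{z_2^-}, \tag{7}
$$

$$
q_-\le\frac{1+z_3}{z_3}\,\frac{n_3}{n_2}\le q_+, \tag{8}
$$

where

$$
q_-=\frac{1+z_1^-}{(1+z_1^+)z_2^+},\qquad q_+=\frac{1+z_1^++z_1^+z_2^-}{(1+z_1^-)z_2^-}.
$$

None of the four bounds can be improved. This is our main result.

The proof uses the fact that a trajectory cannot leave a convex region if its velocity never points outward on the boundary [13]. Define

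$$
n_1^+=\frac{z_1^+}{1+z_1^+},\quad n_2^-=\frac{z_2^-(1-n_1^+)}{1+z_2^-},\quad n_1^-=\frac{z_1^-}{W},\quad n_2^+=\frac{z_2^+}{W},
$$

with $W=1+z_1^-+z_2^+$. Before $\tau_2$, the fraction $n_1$ relaxes toward $z_1/(1+z_1)$ and so stays between $z_1^-/(1+z_1^-)$ and $n_1^+$. The second step sets $n_2=(1-n_1)z_2/(1+z_2)$. This point lies in the rectangle $n_j^-\le n_j\le n_j^+$, because $W\le(1+z_1^-)(1+z_2^+)$. On the four sides of the rectangle, Eq. (4) gives

$$
\begin{aligned}
n_1=n_1^+:&\quad n_c\le1-n_1^+=n_1^+/z_1^+ &&\Rightarrow\ \dot n_1\le0,\\
n_2=n_2^-:&\quad n_c\ge1-n_1^+-n_2^-=n_2^-/z_2^- &&\Rightarrow\ \dot n_2\ge0,\\
n_1=n_1^-:&\quad n_c\ge1/W=n_1^-/z_1^- &&\Rightarrow\ \dot n_1\ge0,\\
n_2=n_2^+:&\quad n_c\le1/W=n_2^+/z_2^+ &&\Rightarrow\ \dot n_2\le0.
\end{aligned}
$$

The trajectory therefore stays inside, and the corners $(n_1^-,n_2^+)$ and $(n_1^+,n_2^-)$ give Eq. (7).

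For the baryons, consider $q=n_c/n_2$, which obeys

$$
\dot q=-\Gamma_1\left[(1+z_1)q-\frac{1-n_2}{n_2}\right]-\Gamma_2(1+q)(z_2q-1). \tag{9}
$$

We have $q_\pm=(1-n_2^\mp)/[(1+z_1^\mp)n_2^\mp]$ and $z_2q_-\le1\le z_2q_+$. Inside the rectangle, both terms of Eq. (9) are thus nonpositive for $q\ge q_+$ and nonnegative for $q\le q_-$. The initial value $q=1/z_2$ lies between these limits, so $q$ remains there. The last step gives $n_3/n_2=qz_3/(1+z_3)$, which proves Eq. (8).

To see that the bounds are sharp, first form the mesons with the weights $z_1^+$ and $z_2^-$ and switch off all reactions. This attains the upper bound in Eq. (7). Switching on a large $\Gamma_1$ alone, with weight $z_1^-$, then drives $q$ to $q_+$. Alternatively, equilibrate both mesons at the weights $z_1^-$ and $z_2^+$, which gives the lower bound in Eq. (7). A large $\Gamma_1$ alone, with weight $z_1^+$, then drives $q$ to $q_-$.

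The bounds are linear inequalities among the yields, so they survive the sum over fluid cells. They hold for any hydrodynamic evolution, for all cells that pass through the three stages with weights in the stated intervals.

The effect of charm conservation alone is obtained at constant weights. Cooling lowers the weights and binding raises them. The two cancel in the Boltzmann factor if the $D_s$ and $D$ binding energies reach about 60 and 30 MeV at $T_c$. For constant weights Eqs. (7) and (8) become

$$
1\le R_s\le1+z_2,\qquad \frac1{1+z_3}\le R_\Lambda\le\frac1{1+z_3}\left(1+\frac{z_1z_2}{1+z_1}\right). \tag{10}
$$

Numerically, $1\le R_s\le1.45$ and $0.72\le R_\Lambda\le0.76$. With the same weights the earlier rule gives $R_s=1.18$ and $R_\Lambda=0.55$. The signs predicted in Ref. [1] therefore hold for all widths, but that rule gives a baryon suppression stronger than any widths allow.

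The whole composition can be bounded in the same way. Put $y_j=n_j/z_j$, $y_0=1/[(1+z_1)(1+z_2)]$ and $Z=1+z_1+z_2$. Between $\tau_2$ and $\tau_3$,

$$
y_0\le y_2\le n_c\le y_1. \tag{11}
$$

The first two inequalities are $n_2\ge n_2^-$ and $q\ge q_-$. The third holds because at $y_1=n_c$ we have $\dot y_1-\dot n_c=\dot n_2\ge0$. Together with charm conservation, Eq. (11) defines a triangle. Its corners are the three limits in Table I. Every ratio of final yields is a ratio of linear functions on this triangle, and so takes its extreme values at the corners. This remains true when feed-down and fragmentation are included.

**Table I.** The three extreme compositions at constant thermal weights. The last two columns include feed-down and fragmentation, as described below.

| Widths after $\tau_2$ | $R_s$ | $R_\Lambda$ | $D_s/D^0$ | $\Lambda_c/D^0$ |
|---|---|---|---|---|
| $\Gamma_1=\Gamma_2=0$ | 1.45 | 0.72 | 0.45 | 0.52 |
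| $\Gamma_1\to\infty,\ \Gamma_2=0$ | 1.06 | 0.76 | 0.34 | 0.54 |
| $\Gamma_1,\Gamma_2\to\infty$ | 1.00 | 0.72 | 0.33 | 0.52 |

The value of $R_s$ within its range is fixed almost entirely by the $D_s$ survival probability $S=\exp(-\int_{\tau_2}^{\tau_3}\Gamma_1d\tau)$. With $\nu=Z/(1+z_2)$,

$$
Zy_0\,z_2\,S^\nu\le R_s-1\le z_2\,S. \tag{12}
$$

The lower bound is unconditional. The upper bound assumes $\Gamma_2\ge\Gamma_1$, as expected for the less tightly bound $D$. Under this assumption, Eqs. (4) and (11) give

$$
\dot y_1-\dot y_2=-\Gamma_1(y_1-n_c)-\Gamma_2(n_c-y_2)\le-\Gamma_1(y_1-y_2).
$$

Initially $y_1-y_2=z_2y_0$, and always $y_2\ge y_0$, so the upper bound follows.

For the lower bound, define $\bar y=(n_c+n_2)/(1+z_2)$ and $x=y_1-\bar y$. Equation (11) implies $y_2\le\bar y\le n_c$ and $\bar y\le1/Z$. Then $\dot x=-\nu\Gamma_1(y_1-n_c)\ge-\nu\Gamma_1x$, so that $x\ge z_2y_0S^\nu$. Since $R_s\ge y_1/\bar y\ge1+Zx$, the lower bound follows.

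With our weights Eq. (12) reads $0.43\,S^{1.11}\le R_s-1\le0.45\,S$. The enhancement thus determines $S$ with almost no knowledge of the $D$ width.

We next show that the baryon suppression persists in a much larger class of models. Let the mesons form in any number of stages and in any order, with constant weights $z_j$ of sum $z_M$. Allow any first-order reactions that obey detailed balance, including flavor exchange such as $D_s+\bar q\leftrightarrow D+\bar s$. With $y_c=n_c$, the equations take the form $\dot y_a=\sum_bw_{ab}(y_b-y_a)$ with $w_{ab}\ge0$.

The smallest $y_a$ then cannot decrease between steps, and step $j$ lowers it by at most a factor $1+z_j$. Hence every meson has $y_a\ge1/\Pi$, where $\Pi=\prod_j(1+z_j)$ runs over the meson stages. Charm conservation gives $n_c\le1-z_M/\Pi$ before the baryon step, and therefore

$$
R_\Lambda\le\frac{\Pi-z_M}{1+z_3}\le\frac{e^{z_M}-z_M}{1+z_3}. \tag{13}
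$$

For $z_M=0.60$ the right-hand side is 0.88. The suppression also tolerates drifting weights: in the three-stage model, Eq. (8) gives $R_\Lambda\le0.87$ if $z_1$ and $z_2$ vary by $\pm10\%$ about their reference values.

It does depend on the chemistry stopping soon after $\tau_3$. If all three stages continue to react with a common width, Eq. (4) shows that every difference $y_a-y_b$ decays by the same factor and keeps its sign.

To compare with data, we let all $D^{*0}$ and 68% of the $D^{*+}$ decay into $D^0$, and all $cqq$ states into $\Lambda_c$. The charm left after the last step, 43–46% of the total, fragments with the measured p+p fractions of 39.1% for $D^0$, 7.3% for $D_s$ and 20.4% for $\Lambda_c$ [14]. This gives the last two columns of Table I, with no parameter adjusted to Pb+Pb data.

The integrated yields in central Pb+Pb collisions at 5.02 TeV [15] give $D_s/D^0\simeq0.28$ and $\Lambda_c/D^0\simeq0.48$, with uncertainties of roughly 20–35%. They are compatible with the two lower rows and lie below the first. This comparison is only indicative, since it assumes thermalized charm, constant weights and model quark masses.

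Dissociation also changes the flow. As in Refs. [2,3], let a $D_s$ keep its momentum while it is bound. In a given cell, let $v(\tau)$ be the elliptic flow of all $D_s$ present and $V_2(\tau)$ that of the $D_s$ being created. For a momentum-independent width, $d(n_1v)/d\tau=\Gamma_1(z_1n_cV_2-n_1v)$. Combining this with Eq. (4) gives

$$
\frac{d}{d\tau}(V_2-v)=\dot V_2-\left(\Gamma_1+\frac{\dot n_1}{n_1}\right)(V_2-v).
$$

Since $v=V_2$ at $\tau_1$, the flow deficit due to early formation is

$$
V_2(\tau_3)-v(\tau_3)=\int_{\tau_1}^{\tau_3}d\tau\,\dot V_2(\tau)\,\frac{n_1(\tau)}{n_1(\tau_3)}\,e^{-\int_\tau^{\tau_3}\Gamma_1d\tau'}. \tag{14}
$$

For $\Gamma_1=0$ this is the full flow increment between the first and last stages. Reference [3] found numerically that the $D^0$–$D_s$ splitting is linear in the corresponding charm quark increment.

References [2,3] take $\tau_2=\tau_3$, so that $n_1$ is constant at constant weight. For a constant width, the deficit is then at most $\max|\dot V_2|\,(1-e^{-\Gamma_1\Delta\tau})/\Gamma_1$, where $\Delta\tau=\tau_3-\tau_1$. The flow records the whole interval $\Delta\tau$ only if $\Gamma_1\Delta\tau\ll1$, and otherwise only its last $1/\Gamma_1$.

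As a rough estimate, which does not enter the bounds, consider the dipole width $\Gamma_1\simeq\kappa\langle r^2\rangle$ [16]. With the momentum diffusion coefficient $\kappa\simeq5T^3$ of Ref. [2], a radius of 0.5 fm and $T=180$ MeV, it is about 0.2 GeV. For linearly growing $V_2$, such a width leaves about one third of the deficit at $\Delta\tau=3$ fm/c, as in Pb+Pb collisions. It leaves about two thirds or more at $\Delta\tau\le1$ fm/c, as in O+O collisions. A saturation of the deficit with system size would therefore measure the $D_s$ width.

The bounds apply equally to bottom quarks. For $m_b=4.7$ GeV and the same formation temperatures, Eq. (3) gives $z_1=0.126$ and $z_2=0.385$. Half of the nonstrange mesons become $\bar B^0$. For thermalized bottom quarks and constant weights, the coalescence ratio then obeys $0.66\le\bar B_s^0/\bar B^0\le0.91$ for all widths. The upper end is close to the estimate $\bar B_s^0/\bar B^0\simeq1$ of Ref. [1] and is reached only without dissociation.

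In summary, we have extended sequential coalescence to reversible reactions and found the exact range of $D_s/D^0$ and $\Lambda_c/D^0$ for arbitrary widths and time-dependent weights. Detailed balance changes the conservation factors of the existing models already at leading order. At fixed weights, the $\Lambda_c/D^0$ suppression survives any amount of meson dissociation, while the $D_s/D^0$ enhancement and the $D_s$ flow deficit measure how long a $D_s$ lives in the plasma. We have not computed momentum spectra in a hydrodynamic background. Equations (2) and (4)–(6) provide the input for such a calculation, with no Wigner function width or overall normalization to adjust.
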